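\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathcal{K}}

\title{Color isomorphic cycles of arbitrary length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $f_k(n,H)$ be the least number of colors in a proper edge-coloring of $K_n$ without $k$ vertex-disjoint color-isomorphic copies of $H$. Ge, Jing, Xu and Zhang proved that $f_3(n,C_4)=\Theta(n)$ and asked how large $k$ has to be for longer even cycles. We extend their theorem to every even cycle: $f_k(n,C_{2\ell})=\Theta(n)$ whenever $k\geqslant (4^{\ell}+2)/6$. If $H$ contains a cycle of length $m$ and $k\geqslant 4^m$, we obtain the sharp estimate $f_k(n,H)=(1+o(1))n$, and the exact value for infinitely many $n$. We also prove that $f_3(n,C_4)$ and $f_2(n,K_{2,3})$ are at most $(2+o(1))n$, and that $f_5(n,C_4)=n$ for infinitely many $n$. All the colorings are explicit. We do not decide whether $f_2(n,C_4)=\Theta(n)$, but we show that no symmetric polynomial of bounded degree on a dense interval of $\F_p$ gives such a coloring.
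\end{abstract}

\medskip

\noindent {\it Key words and phrases\/}: Edge-coloring, even cycle, algebraic construction, $1$-factorization.

\smallskip

\noindent {\it AMS subject classifications\/}: 05C15, 05C35, 11T06.

\section{Introduction}

Much is known about the subgraphs that must appear in every proper edge-coloring of a complete graph, especially about rainbow subgraphs. Conlon and Tyomkyn~\cite{CT} asked instead which colored subgraphs must appear several times. Two subgraphs of an edge-colored graph are \emph{color-isomorphic} if some isomorphism between them preserves the colors. For a graph $H$ and integers $k,n\geqslant 2$, let $f_k(n,H)$ be the least number of colors in a proper edge-coloring of $K_n$ without $k$ vertex-disjoint color-isomorphic copies of $H$. Properness alone gives $f_k(n,H)\geqslant n-1$, and $f_k(n,H)\geqslant n$ when $n$ is odd. In the other direction, the Local Lemma and the random algebraic method of Bukh~\cite{Bukh} give the two parts of the following theorem.

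\begin{theorem}[\cite{CT}]\label{thm:CT}
Let $H$ be a graph with $v$ vertices and $e$ edges.\medskip

\noindent\emph{(i)} $f_k(n,H)=O\big(\max\{n,n^{\frac{kv-2}{(k-1)e}}\}\big)$.\smallskip

\noindent\emph{(ii)} If $H$ is not a forest, then $f_k(n,H)=\Theta(n)$ for all sufficiently large $k$.
\end{theorem}

Conlon and Tyomkyn also showed that $f_2(n,H)\leqslant n+1$ when $H$ is not bipartite, and that $f_k(n,H)$ is superlinear for every $k$ when $H$ is a forest. This leaves even cycles as the central case. Here the bound in (i) is superlinear for every $k$, while the proof of (ii) passes through the Lang--Weil bound~\cite{LW} and leaves both $k$ and the implied constant unspecified. For the shortest even cycle, Ge, Jing, Xu and Zhang~\cite{GJXZ} found a small value of $k$.

\begin{theorem}[\cite{GJXZ}]\label{thm:GJXZ}
$f_3(n,C_4)=\Theta(n)$.
\end{theorem}

They color an interval of $\F_p$ by the polynomial $x^2+xy+y^2$, which gives the upper bound $(3+o(1))n$. They also raised the following problem, and pointed to $C_6$ as the next case.

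\begin{problem}[\cite{GJXZ}]\label{prob:main}
Let $k(\ell)$ be the least $k$ for which $f_k(n,C_{2\ell})=\Theta(n)$. How large is $k(\ell)$?
\end{problem}

Janzer~\cite{Janzer} proved that $f_k(n,C_{2\ell})=\Omega(n^{\frac{k}{k-1}\cdot\frac{\ell-1}{\ell}})$, and hence $k(\ell)\geqslant\ell$. We are not aware of an explicit upper bound in the literature for any $\ell\geqslant 3$. Our first result gives one for every $\ell$. The case $\ell=2$ is Theorem~\ref{thm:GJXZ}.

\begin{theorem}\label{thm:cycles}
If $\ell\geqslant 2$ and $k\geqslant (4^{\ell}+2)/6$, then
\[
f_k(n,C_{2\ell})=\Theta(n).
\]
More precisely, $f_k(n,C_{2\ell})<9n$ for all $n$, and one coloring of $K_n$ works for all $\ell$.
\end{theorem}

For example, $f_{11}(n,C_6)=\Theta(n)$, where Theorem~\ref{thm:CT}~(i) gives $O(n^{\frac{16}{15}})$.

Our second result shows that, for a larger but still explicit $k$, the trivial lower bound is asymptotically the truth. This is a sharp form of Theorem~\ref{thm:CT}~(ii).

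\begin{theorem}\label{thm:sharp}
Let $H$ be a graph containing a cycle of length $m$, and let $k\geqslant 4^m$. Then
\[
f_k(n,H)=(1+o(1))n.
\]
Moreover, $f_k(p,H)=f_k(p+1,H)=p$ for every prime $p\equiv 3\pmod 4$.
\end{theorem}

For $C_4$ itself we lower the constant in Theorem~\ref{thm:GJXZ} from $3$ to $2$, and we reach the exact minimum, for infinitely many $n$, already at $k=5$.

\begin{theorem}\label{thm:C4}
\emph{(i)} $f_3(n,C_4)\leqslant(2+o(1))n$.\smallskip

\noindent\emph{(ii)} If $n=(3^r-1)/2$ with $r\geqslant 3$ odd, then $f_5(n,C_4)=n$.
\end{theorem}

We next turn to $k=2$. Conlon and Tyomkyn asked whether $f_2(n,C_4)=\Theta(n)$. We do not answer this question, but we prove two results about it. Liu and Yang~\cite{LY} showed that $f_2(n,K_{s,t})=\Theta(n)$ when $s\geqslant 2$ and $t$ is sufficiently large. Our next theorem covers every complete bipartite graph that properly contains $C_4=K_{2,2}$. For comparison, Theorem~\ref{thm:CT}~(i) gives $O(n^{\frac43})$ for $K_{2,3}$ and $O(n^{\frac{10}{9}})$ for $K_{3,3}$.

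\begin{theorem}\label{thm:K23}
$f_2(n,K_{2,3})\leqslant(2+o(1))n$. Consequently, $f_2(n,K_{s,t})=\Theta(n)$ for all $s\geqslant 2$ and $t\geqslant 3$.
\end{theorem}

On the other hand, $k=3$ is best possible for colorings of the kind used in~\cite{GJXZ}, whichever polynomial is chosen.

\begin{theorem}\label{thm:barrier}
Fix $D\geqslant 1$ and $\delta>0$, and let $p$ be a sufficiently large prime. Let $A\subseteq\F_p$ consist of at least $\delta p$ consecutive residues, and let $R\in\F_p[x,y]$ be symmetric of degree at most $D$. If the coloring $xy\mapsto R(x,y)$ of the complete graph on $A$ is proper, then it contains two vertex-disjoint color-isomorphic copies of $C_4$.
\end{theorem}

Section~\ref{sec:cycles} contains our main algebraic lemma and the proof of Theorem~\ref{thm:cycles}. Theorem~\ref{thm:sharp} is proved in Section~\ref{sec:sharp}, Theorems~\ref{thm:C4} and~\ref{thm:K23} in Section~\ref{sec:small}, and Theorem~\ref{thm:barrier} in Section~\ref{sec:barrier}. Open problems are collected in Section~\ref{sec:end}.

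Throughout, a \emph{labeled $m$-cycle} is a sequence $(x_1,\dots,x_m)$ of distinct vertices, with indices taken modulo $m$. Its \emph{pattern} is the sequence of colors of $x_1x_2,\dots,x_mx_1$. If $H$ contains $C_m$, then $k$ vertex-disjoint color-isomorphic copies of $H$ contain $k$ vertex-disjoint labeled $m$-cycles with the same pattern.

\section{Even cycles $C_{2\ell}$}\label{sec:cycles}

As in~\cite{GJXZ}, we color by a symmetric polynomial over a finite field, so that the cycles with a given pattern are solutions of a polynomial system. In odd characteristic, let
\begin{equation}\label{eq:P}
P(x,y)=\frac{x+y}{2}-\frac{(x-y)^2}{16}-1.
\end{equation}
The level sets of $P$ are parabolas: if $c=P(x,y)$ and $t=(y-x)/4$, then
\begin{equation}\label{eq:param}
x=c+(t-1)^2,\qquad y=c+(t+1)^2.
\end{equation}
A pattern of length $m$ therefore leads to $m$ quadratic equations in $m$ unknowns. The difficulty is to show that \emph{no} pattern leads to a system with a curve of solutions. Instead of eliminating variables, we prove that each step along a generic path adjoins a new square root, so that such a path can never close up. This is in the spirit of the theorems of White~\cite{White} and Cohen~\cite{Cohen} on free groups generated by translations and power maps in characteristic zero. We need positive characteristic, and our proof does not use their results.

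Let $\K$ be an algebraically closed field of characteristic other than $2$. A \emph{chain of length $r$} is a sequence $t_1,\dots,t_r$ of elements of an extension field of $\K$, each transcendental over $\K$, such that
\begin{equation}\label{eq:chain}
\varepsilon_i(t_i+1)^2-\varepsilon_{i+1}(t_{i+1}-1)^2=d_i
\end{equation}
for $1\leqslant i<r$, where $\varepsilon_i\in\{\pm1\}$ and $d_i\in\K\setminus\{0\}$.

\begin{lemma}\label{lem:tower}
Let $t_1,\dots,t_r$ be a chain, and write $L_j=\K(t_1,\dots,t_j)$.\medskip

\noindent\emph{(i)} $[L_r:L_1]=2^{r-1}$.\smallskip

\noindent\emph{(ii)} If $F\in\K[(t_1-1)^2]$ is not a square in $\K(t_1)$, then it is not a square in $L_r$.\smallskip

\noindent\emph{(iii)} If $F\in\K[(t_r+1)^2]$ is not a square in $\K(t_r)$, then it is not a square in $L_r$.
\end{lemma}

\begin{proof}
We use induction on $r$, for all chains at once. The case $r=1$ is trivial, so let $r\geqslant2$. The sequence $-t_r,\dots,-t_1$ is also a chain, and (iii) is statement (ii) for this chain. It is therefore enough to prove (i) and (ii).

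Choose $\rho\in\K$ with $\rho^2=\varepsilon_{r-1}d_{r-1}$, so that $\rho\neq0$. By \eqref{eq:chain},
\[
g:=(t_r-1)^2=\pm\big((t_{r-1}+1)^2-\rho^2\big).
\]
As a polynomial in $t_{r-1}$, this has the two simple roots $-1\pm\rho$. Hence $g$ is not a square in $\K(t_{r-1})$, and by (iii) for $t_1,\dots,t_{r-1}$ it is not a square in $L_{r-1}$. Since $L_r=L_{r-1}(\sqrt g)$, we obtain (i).

Now let $F$ be as in (ii), and suppose that $F=(a+b\sqrt g)^2$ with $a,b\in L_{r-1}$. Then $ab=0$. By induction $F$ is not a square in $L_{r-1}$, so $a=0$. It follows that
\begin{equation}\label{eq:Fg}
Fg=(bg)^2\quad\text{is a square in }L_{r-1}.
\end{equation}

Suppose first that $r=2$. By \eqref{eq:Fg}, the roots of odd multiplicity of $F\in\K[t_1]$ are exactly $-1\pm\rho$. Since $F$ is invariant under $t_1\mapsto 2-t_1$, we get
\[
\{-1+\rho,\,-1-\rho\}=\{3-\rho,\,3+\rho\}.
\]
Adding the elements of each set gives $-2=6$, a contradiction.

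Suppose next that $r\geqslant3$. Put $s=t_{r-1}-1$ and $Y=t_{r-2}+1$, so that
\[
s^2=\pm(Y^2-\varepsilon_{r-2}d_{r-2}),\qquad g=\pm(s+2-\rho)(s+2+\rho).
\]
By induction, $L_{r-1}=L_{r-2}(s)$ is a quadratic extension of $L_{r-2}$. Its nontrivial automorphism sends $s$ to $-s$, so the norm of $g$ is
\[
N(g)=\big(s^2-(2-\rho)^2\big)\big(s^2-(2+\rho)^2\big)=(Y^2-\alpha)(Y^2-\beta),
\]
where $\alpha,\beta\in\K$ and $\alpha-\beta=\pm8\rho\neq0$. At least one of $\alpha,\beta$ is nonzero, so this polynomial in $Y$ has a simple root. Thus $N(g)$ is not a square in $\K(t_{r-2})$, and by (iii) for $t_1,\dots,t_{r-2}$ it is not a square in $L_{r-2}$. However, $F$ is a nonzero element of $L_{r-2}$, and taking norms in \eqref{eq:Fg} shows that $F^2N(g)$ is a square in $L_{r-2}$. This contradiction proves (ii).
\end{proof}

We use B\'ezout's theorem in the following form (see \cite[Chapter~8]{Fulton}). If $m$ homogeneous polynomials have finitely many common zeros in $\mathbb P^m(\K)$, then the multiplicities of these zeros add up to the product of the degrees. A zero at which the Jacobian matrix has rank less than $m$ has multiplicity at least $2$.

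\begin{lemma}\label{lem:count}
Let $m\geqslant3$, let $\varepsilon_1,\dots,\varepsilon_m\in\{\pm1\}$, and let $c_1,\dots,c_m\in\K$ satisfy $c_i\neq c_{i+1}$ for all $i$ modulo $m$. Then the system
\begin{equation}\label{eq:system}
c_i+\varepsilon_i(t_i+1)^2=c_{i+1}+\varepsilon_{i+1}(t_{i+1}-1)^2\qquad(i\in\mathbb Z/m\mathbb Z)
\end{equation}
has at most $2^{m-1}$ solutions in $\K^m$. If every $\varepsilon_i$ equals $1$, then it has at most $2^{m-1}-z_m$ solutions, where $z_m$ is the number of vectors in $\{\pm1\}^m$ whose entries sum to $0$ in $\K$.
\end{lemma}

\begin{proof}
The equations have the form \eqref{eq:chain} with $d_i=c_{i+1}-c_i\neq0$. Suppose that there are infinitely many solutions. Then the solution set contains an irreducible curve, and we may regard $t_1,\dots,t_m$ as elements of its function field. If $t_i$ is constant then so is $t_{i+1}$, and hence all the $t_i$ are transcendental over $\K$. Now $t_1,\dots,t_m$ and $t_1,\dots,t_m,t_1$ are chains of different lengths that generate the same field. This contradicts Lemma~\ref{lem:tower}~(i), so the number of solutions is finite.

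The sum of the $m$ equations is $4\sum_i\varepsilon_it_i=0$. We replace the last equation by this one and homogenize with a new variable $t_0$, obtaining
\[
\sum_{i=1}^m\varepsilon_it_i=0,\qquad
\varepsilon_i(t_i+t_0)^2-\varepsilon_{i+1}(t_{i+1}-t_0)^2=d_it_0^2\quad(1\leqslant i<m).
\]
When $t_0=0$, all the values $\varepsilon_it_i^2$ are equal, which leaves finitely many projective points. So B\'ezout's theorem applies, and the total multiplicity is $2^{m-1}$. This proves the first bound.

Now let every $\varepsilon_i$ be $1$. The zeros with $t_0=0$ are the $z_m/2$ points $(0:s_1:\dots:s_m)$ with $s_i=\pm1$ and $\sum_is_i=0$. We show that each has multiplicity at least $2$. At such a point, a vector $(v_0,\dots,v_m)$ lies in the kernel of the Jacobian matrix if and only if
\[
\sum_{i=1}^mv_i=0,\qquad s_i(v_i+v_0)=s_{i+1}(v_{i+1}-v_0)\quad(1\leqslant i<m).
\]
One such vector is $(0,s_1,\dots,s_m)$. To find another, let $S_i=s_1+\dots+s_i$, so that $S_0=S_m=0$, and take $v_0=1$ and $v_i=s_i(S_{i-1}+S_i)$. Then
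\[
s_i(v_i+1)=2S_i=s_{i+1}(v_{i+1}-1),\qquad \sum_{i=1}^mv_i=\sum_{i=1}^m(S_i^2-S_{i-1}^2)=0.
\]
The two vectors are linearly independent, so the rank is less than $m$. The zeros with $t_0=0$ therefore have total multiplicity at least $z_m$, and the second bound follows.
\end{proof}

The saving $z_m$ is particularly large in characteristic $3$, so this is where we work.

\begin{proof}[Proof of Theorem~\ref{thm:cycles}]
Let $q$ be the power of $3$ with $3n\leqslant q<9n$, and let $A$ be an additive subgroup of $\F_q$ of index $3$ that does not contain $1$. Then $|A|\geqslant n$. Give the edge $xy$ of the complete graph on $A$ the color $P(x,y)\in\F_q$. For $x,y,z\in A$ with $x\neq z$ we have
\[
16\big(P(x,y)-P(z,y)\big)=(x-z)(8+2y-x-z)=-(x-z)(1+x+y+z)\neq0,
\]
so the coloring is proper.

Let $(x_1,\dots,x_m)$ be a labeled cycle of length $m=2\ell$ with pattern $(c_1,\dots,c_m)$. Properness gives $c_i\neq c_{i+1}$. By \eqref{eq:param}, the elements $t_i=(x_{i+1}-x_i)/4$ solve \eqref{eq:system} with all $\varepsilon_i=1$, and they determine the cycle through $x_i=c_i+(t_i-1)^2$. If $\zeta$ is a primitive complex cube root of unity, then in characteristic $3$
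\[
z_m=\frac13\sum_{j=0}^2(\zeta^j+\zeta^{-j})^{m}=\frac{4^\ell+2}{3}.
\]
By Lemma~\ref{lem:count} with $\K=\overline{\F}_q$, the number of labeled cycles with this pattern is at most
\[
\frac{4^\ell}{2}-\frac{4^\ell+2}{3}=\frac{4^\ell+2}{6}-1<k.\qedhere
\]
\end{proof}

\section{Colorings with the fewest colors}\label{sec:sharp}

To color $K_p$ properly with $p$ colors, every color class has to be a near-perfect matching. A parabola \eqref{eq:param} reaches only about half of the vertices, namely those $x$ for which $x-c$ is a square. We reach the others with a second parabola of the opposite sign, and take every second edge of each. The result is a starter in $\F_p$, which gives a $1$-factorization in the standard way (see~\cite{Wallis}).

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Let $p\equiv3\pmod4$ be a prime and put $h=(p-1)/2$. Consider the pairs
\[
e_j=\big\{(-1)^j(2j)^2,\ (-1)^j(2j+2)^2\big\}\subseteq\F_p\qquad(0\leqslant j<h).
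\]
The residues $(2j)^2$ with $0\leqslant j\leqslant h$ are distinct, so two pairs whose indices have the same parity are disjoint. For even $j$ the elements of $e_j$ are squares. For odd $j$ they are non-squares, because $-1$ is a non-square. Hence $M=\{e_0,\dots,e_{h-1}\}$ is a matching.

The elements of $e_j$ differ by $\pm4(2j+1)$, and these differences run over the nonzero residues exactly once. So every edge of the complete graph on $\F_p$ equals $e_j+c$ for exactly one pair $(j,c)$. We give this edge the color $c$. The color classes are the matchings $M+c$, so the coloring is proper and has $p$ colors.

If $xy=e_j+c$, then with $\varepsilon=(-1)^j$ and a suitable choice of $t=\pm(2j+1)$ we have
\[
x=c+\varepsilon(t-1)^2,\qquad y=c+\varepsilon(t+1)^2.
\]
A labeled $m$-cycle with pattern $(c_1,\dots,c_m)$ is therefore determined by a sign vector $(\varepsilon_1,\dots,\varepsilon_m)$ and a solution of \eqref{eq:system}. By Lemma~\ref{lem:count}, each pattern occurs on at most $2^m\cdot2^{m-1}$ labeled cycles.

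Each color misses exactly one vertex, and different colors miss different vertices. We may thus add a vertex $\infty$ and extend the coloring to a proper $p$-coloring of $K_{p+1}$. In a family of vertex-disjoint cycles, at most one passes through $\infty$. So no more than $2^{2m-1}+1<4^m$ vertex-disjoint labeled $m$-cycles share a pattern, and
\[
p\leqslant f_k(p,H)\leqslant f_k(p+1,H)\leqslant p.
\]
For general $n$, the prime number theorem for arithmetic progressions gives a prime $p\equiv3\pmod4$ with $n\leqslant p=(1+o(1))n$. Then $n-1\leqslant f_k(n,H)\leqslant p$.
\end{proof}

\section{The graphs $C_4$ and $K_{2,3}$}\label{sec:small}

Theorems~\ref{thm:C4}~(i) and~\ref{thm:K23} use the same coloring. Let $p$ be an odd prime with $n\leqslant p=(1+o(1))n$. By \eqref{eq:param}, the edges $xy$ of the complete graph on $\F_p$ with $P(x,y)=c$ form the path with consecutive vertices $c+(2j)^2$, where $0\leqslant j\leqslant(p-1)/2$. Color each of these $p$ paths alternately with two colors of its own. We obtain a proper coloring $\chi$ with at most $2p$ colors, in which the color of $xy$ determines
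\[
Q(x,y):=-16P(x,y)-16=(x-y)^2-8(x+y).
\]
We will use the identities
\begin{align}
Q(x,y)-Q(z,y)&=(x-z)(x+z-2y-8),\label{eq:diff}\\
Q(x,y)&=(y-x-4)^2-16x-16.\label{eq:square}
\end{align}

\begin{proof}[Proof of Theorem~\ref{thm:C4}~(i)]
Let $(x,y,z,w)$ be a labeled $4$-cycle. Its pattern under $\chi$ determines $a=Q(x,y)$, $b=Q(y,z)$, $c=Q(z,w)$ and $d=Q(w,x)$. Put $u=x-z$, $v=y-w$ and $s=x+z-y-w$. From \eqref{eq:diff} we get
\[
a-b+c-d=-2uv,\qquad a-b-c+d=2u(s-8),\qquad a+b-c-d=-2v(s+8).
\]
Since $uv\neq0$, the pattern determines $(s-8)(s+8)$, so there are at most two choices for $s$. Fix one of them. At least one of $s-8$ and $s+8$ is nonzero, so one of $u,v$ is determined, and then the value of $uv$ determines the other. The triple $(u,v,s)$ determines the cycle up to translation. Translating by $\tau$ changes $a$ by $-16\tau$, so the cycle itself is determined. Hence each pattern occurs on at most two labeled $4$-cycles.
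\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:K23}]
Suppose that $\chi$ contains vertex-disjoint color-isomorphic copies of $K_{2,3}$. Let the first have parts $\{x,z\}$ and $\{y_1,y_2,y_3\}$, and denote the corresponding vertices of the second by primes. By \eqref{eq:diff},
\[
(x-z)(x+z-2y_i-8)=(x'-z')(x'+z'-2y_i'-8)\qquad(i=1,2,3).
\]
As $x'\neq z'$, there are $\alpha,\beta\in\F_p$ with $y_i'=\alpha y_i+\beta$ for all $i$. Define $U(Y)=Y-x-4$ and $V(Y)=\alpha Y+\beta-x'-4$. By \eqref{eq:square}, the equation
\[
(U-V)(U+V)=16(x-x')
\]
holds at $Y=y_1,y_2,y_3$. It has degree at most $2$, so it holds identically. Its right side is a nonzero constant. Thus $U-V$ and $U+V$ are both constant, and so is $U$, a contradiction.
\end{proof}

For the exact result we use the product $x\circ y=xy^3+x^3y$, which comes from Albert's commutative twisted fields~\cite{Albert}.

\begin{proof}[Proof of Theorem~\ref{thm:C4}~(ii)]
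Let $q=3^r$. Since $r$ is odd, $q\equiv3\pmod4$. Hence $-1$ is a non-square in $\F_q$, and $n=(q-1)/2$ is odd. In particular $f_5(n,C_4)\geqslant n$.

Take $\F_q^*/\{\pm1\}$ both as the vertex set and as the set of colors, and give the edge between $\pm x$ and $\pm y$ the color $\pm(x\circ y)$. For nonzero $x$ and $y$ we have $x\circ y=xy(x^2+y^2)\neq0$. The additive map $y\mapsto x\circ y$ is therefore injective, and the coloring is proper.

Fix a pattern, and consider a labeled cycle $(\pm x_1,\pm y_1,\pm x_2,\pm y_2)$ with this pattern. Each entry of the matrix $C=(x_i\circ y_j)$ is prescribed up to sign. By choosing the signs of $x_1$, $x_2$ and $y_2$, we can give $C_{11}$, $C_{21}$ and $C_{12}$ fixed values. This leaves two possible matrices $C$, so it suffices to show that each of them arises from at most two cycles.

We write $B^{(3)}$ for the matrix or vector obtained from $B$ by cubing each entry. Let $\mathbf x=(x_1,x_2)^T$ and $\mathbf y=(y_1,y_2)^T$. Then
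\[
C=\mathbf x\,(\mathbf y^{(3)})^T+\mathbf x^{(3)}\,\mathbf y^T.
\]
Since $y_1\neq\pm y_2$, the determinant $w=\det(\mathbf y,\mathbf y^{(3)})=y_1y_2(y_2^2-y_1^2)$ is nonzero. Likewise $\det(\mathbf x,\mathbf x^{(3)})\neq0$, and so $C$ is invertible. For $\mathbf v=(y_2,-y_1)^T$ we have
\[
C\mathbf v=-w\mathbf x,\qquad C\mathbf v^{(3)}=w\mathbf x^{(3)}.
\]
Cubing the first equation and comparing with the second gives
\[
C^{-1}C^{(3)}\mathbf v^{(3)}=-w^2\mathbf v^{(3)}.
\]
If $C^{-1}C^{(3)}$ were a scalar matrix, then $C^{(3)}=-w^2C$ and $C_{11}^2=-w^2$, which is impossible. So this matrix has at most two eigenlines.

It remains to see that $C$ and the eigenline determine the cycle. If $(\mathbf x',\mathbf y')$ gives the same matrix and the same eigenline, then $\mathbf y'=\lambda\mathbf y$ for some $\lambda\in\F_q^*$, and $w'=\lambda^4w$. The eigenvalues agree, so $\lambda^8=1$. As $q\equiv3\pmod4$, this forces $\lambda=\pm1$. Then $C\mathbf v=-w\mathbf x$ gives $\mathbf x'=\lambda\mathbf x$, and the two cycles coincide.
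\end{proof}

\section{Two copies of $C_4$ in polynomial colorings}\label{sec:barrier}

The proof of Theorem~\ref{thm:barrier} starts from a simple observation. If the edges $yz$ and $wx$ have the same color, then the labeled cycles $(x,y,z,w)$ and $(y,x,w,z)$ have the same pattern. These cycles are not disjoint, but in a polynomial coloring we can try to move them apart.

We need two standard estimates. Let $V\subseteq\mathbb A^N$ be an absolutely irreducible variety over $\F_p$ of dimension $e\geqslant1$. By the Lang--Weil bound~\cite{LW}, $|V(\F_p)|=p^e+O(p^{e-1/2})$. By Deligne's theorem~\cite{Deligne}, together with the bounds on Betti numbers in~\cite{Katz},
\[
\sum_{x\in V(\F_p)}\exp(2\pi i\,\xi\cdot x/p)=O(p^{e-1/2})
\]
for every $\xi\in\F_p^N$ such that $\xi\cdot x$ is not constant on $V$. The implied constants depend only on $N$ and the degree of $V$.

\begin{lemma}\label{lem:near}
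Fix $N$, $M$ and $0<\eta<1$, and let $p$ be a sufficiently large prime. Suppose that $s<N$ polynomials in $\F_p[X_1,\dots,X_N]$ of degree at most $M$ vanish at $\omega\in\F_p^N$ and have linearly independent gradients there. Let $V$ be the unique irreducible component through $\omega$ of their zero set over $\overline{\F}_p$. Let $h$ be a polynomial of degree at most $M$ that does not vanish identically on $V$. Then $V(\F_p)$ contains a point at which $h\neq0$ and whose coordinates differ from those of $\omega$ by at most $\eta p$ modulo $p$.
\end{lemma}

\begin{proof}
By its uniqueness, $V$ is defined over $\F_p$. It has dimension $e=N-s$ and degree at most $M^s$. Let $B=\{0,\dots,\lfloor\eta p\rfloor\}^N\subseteq\F_p^N$, and consider the Fourier expansion
\[
\phi(x):=\frac{|B\cap(B+x)|}{|B|}=\sum_{\xi\in\F_p^N}a_\xi\exp(2\pi i\,\xi\cdot x/p).
\]
Here $a_\xi\geqslant0$, $\sum_\xi a_\xi=1$ and $a_0=|B|/p^N\geqslant\eta^N$. If $\xi\cdot x$ is constant on $V$, then $\xi\cdot(x-\omega)=0$ on $V$. The two estimates above therefore give
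\[
\sum_{x\in V(\F_p)}\phi(x-\omega)\geqslant\eta^Np^e-O(p^{e-1/2}).
\]
Since $\phi\leqslant1$, there are $\Omega(p^e)$ points of $V(\F_p)$ in $\omega+B-B$. Only $O(p^{e-1})$ of them are zeros of $h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:barrier}]
We apply Lemma~\ref{lem:near} with $\eta=\delta/10$ and with $M$ large in terms of $D$. Every vertex we choose comes from the middle third of $A$ by at most two successive applications of the lemma, and so lies in $A$.

The partial derivative $R_1=\partial R/\partial x$ is a nonzero polynomial, since $R$ is symmetric and nonconstant and $p>D$. Call an edge $xy$ \emph{good} if $R_1(x,y)R_1(y,x)\neq0$. All but $O(p)$ edges are good. Define
\[
\Phi(X,Y,Z,W)=\big(R(X,Y),R(Y,Z),R(Z,W),R(W,X)\big),
\]
and let $J$ be the Jacobian determinant of $\Phi$. Call a labeled cycle $(x,y,z,w)$ \emph{special} if its four edges are good and $R(y,z)=R(w,x)$. By convexity, the middle third of $A$ contains $\Omega(p^3)$ labeled cycles with $R(y,z)=R(w,x)$. By properness, each edge lies in $O(p)$ of them. Hence one of them, say $\omega=(x,y,z,w)$, is special.

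We first reduce to the case $J(\omega)\neq0$. Consider the three equations which say that $R(W,X)$, $R(X,Y)$ and $R(Y,Z)$ take their values at $\omega$. Since the edges are good, a vector in the kernel of their Jacobian matrix at $\omega$ is zero as soon as one of its coordinates is zero. So the equations define a curve $\Gamma$ through $\omega$ as in Lemma~\ref{lem:near}, and no coordinate is constant on $\Gamma$. If $R(Z,W)$ is constant on $\Gamma$, then the lemma gives a labeled cycle that is disjoint from $\omega$ and has the same pattern, and we are done. Otherwise $R(Z,W)$ is a nonconstant function on $\Gamma$ of degree at most $D^4<p$. Its differential is then nonzero, so $J$ does not vanish identically on $\Gamma$. By the lemma, we may replace $\omega$ by a special cycle with $J(\omega)\neq0$.

Put $\omega^*=(y,x,w,z)$. Then $\Phi(\omega^*)=\Phi(\omega)$ and $J(\omega^*)=\pm J(\omega)\neq0$. The four equations
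\[
\Phi(X,Y,Z,W)=\Phi(X',Y',Z',W')
\]
have independent gradients at $(\omega,\omega^*)$. Let $V$ be the component through this point. The only differences of two coordinates that vanish at this point are, up to sign,
\[
X'-Y,\qquad Y'-X,\qquad Z'-W,\qquad W'-Z.
\]
If none of them vanishes identically on $V$, then Lemma~\ref{lem:near} gives a point of $V$ with eight distinct coordinates in $A$, and we are done again.

In the remaining case we may assume, after rotating both cycles by two steps if necessary, that $X'=Y$ or $Y'=X$ on $V$. Since $J(\omega^*)\neq0$, the formal implicit function theorem expresses the primed variables on $V$ as power series in $X-x$, $Y-y$, $Z-z$ and $W-w$. As $xy$ is good and $R(X',Y')=R(X,Y)$, the uniqueness in that theorem shows that each of $X'=Y$ and $Y'=X$ implies the other. Setting $X=x$ and $Y=y$, we obtain the power series identities
\begin{equation}\label{eq:three}
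R(x,Z')=R(y,Z),\qquad R(W',y)=R(W,x),\qquad R(Z',W')=R(Z,W).
\end{equation}
The edges $xw$ and $yz$ are good. Hence the first equation defines a curve $\Gamma_1$ that is smooth at $(Z,Z')=(z,w)$, the second defines a curve $\Gamma_2$ that is smooth at $(W,W')=(w,z)$, and no coordinate is constant on either curve. By uniqueness again, $Z'$ is the series in $Z-z$ that parametrizes $\Gamma_1$, and $W'$ is the series in $W-w$ that parametrizes $\Gamma_2$. The third identity in \eqref{eq:three} therefore holds on the whole of $\Gamma_1\times\Gamma_2$.

Since $z\neq w$, four applications of Lemma~\ref{lem:near} give points $(z_1,z_1'),(z_2,z_2')\in\Gamma_1$ and $(w_1,w_1'),(w_2,w_2')\in\Gamma_2$ with eight distinct coordinates in $A$. The labeled cycles $(z_1,w_1,z_2,w_2)$ and $(z_1',w_1',z_2',w_2')$ are disjoint and have the same pattern.
\end{proof}

\section{Concluding remarks}\label{sec:end}

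Theorem~\ref{thm:cycles} and the lower bound of Janzer~\cite{Janzer} give
\[
\ell\leqslant k(\ell)\leqslant\frac{4^\ell+2}{6},
\]
so Problem~\ref{prob:main} is not yet settled. Our upper bound counts all solutions over the algebraic closure, and Lemma~\ref{lem:tower} shows that the degree doubles at each step along a path. A subexponential bound would therefore seem to need a different construction.

\begin{problem}
Is $k(\ell)$ bounded by a polynomial in $\ell$?
\end{problem}

The question of Conlon and Tyomkyn whether $k(2)=2$ also remains open. Theorem~\ref{thm:barrier} concerns a restricted class of colorings and gives no lower bound on $f_2(n,C_4)$. Still, its starting point, a $4$-cycle with two opposite edges of the same color, is present in every proper coloring with $O(n)$ colors, and we regard it as some evidence that $k(2)=3$. For three copies, Theorem~\ref{thm:C4} leaves a factor of $2$.

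\begin{problem}
Is $f_3(n,C_4)=(1+o(1))n$?
\end{problem}

\end{document}
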